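\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\CE{\mathcal{E}}
\newcommand\CF{\mathcal{F}}
\newcommand\CG{\mathcal{G}}
\newcommand\CN{\mathcal{N}}
\newcommand\CS{\mathcal{S}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}

\title[Overlapping random self-similar sets]{Measure, gaps and boundary of overlapping random self-similar sets generated by branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 28A80, 60J80; Secondary: 11A63, 28A78}

\begin{abstract}
Label the edges of the binary tree by independent fair coin flips, and read each infinite path as the coding of a point for the overlapping maps $\lambda x$ and $\lambda x+1-\lambda$, where $1/2<\lambda<1$. The resulting set $F$ is the support of the branching random walk with exponentially decreasing steps of Benjamini, Gurel-Gurevich and Solomyak [{\em Trans. Amer. Math. Soc.} 361 (2009), 1625--1643]. We prove that for every $\lambda$, almost surely, $F$ has positive Lebesgue measure, has no isolated gaps, and has $\eps^{-D+o(1)}$ gaps of length at least $\eps$. The exponent $D\in(0,1)$ is given by a variational formula. This answers three of their questions. We also show that $F$ is a Cantor set for infinitely many $\lambda$, whereas for every transcendental $\lambda>0.5596$ it is the closure of its interior and its boundary has dimension $D$. The main theorems hold for any number of overlapping maps.
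\end{abstract}

\keywords{Random fractal, Overlaps, Branching random walk, Cantorval, Expansions in non-integer bases}

\maketitle

\section{Introduction}

This paper describes the random subset of a self-similar set generated by a branching random walk when the similarities overlap. The main theorem needs no separation, transversality or arithmetic hypothesis, and it settles three questions of Benjamini, Gurel-Gurevich and Solomyak \cite{BGS}.

We recall the construction. Take contracting similarities $f_1,\dots,f_N$ with attractor $\Lambda$, and give each edge of the $M$-ary tree an independent random label in $\{1,\dots,N\}$. The labels along an infinite path from the root form the coding of a point of $\Lambda$, and the points coded in this way make up a random compact set $F\subset\Lambda$. Under the open set condition, the dimension of $F$ was found by Allaart and Streck \cite{AS}, who completed the work of Allaart and Jones \cite{AJ}. The regimes of their formula meet when $M=N$ and the labels are uniform. In this critical case a given coding appears in the tree with probability zero. The set $F$ has full dimension, but in the homogeneous setting of \cite{AJ} its Hausdorff measure is zero.

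When the maps overlap, a point may have many codings, and the critical set can be much larger. The basic example has $M=N=2$, fair labels, and
\begin{equation}\label{eq:two-maps}
f_1(x)=\lambda x,\qquad f_2(x)=\lambda x+1-\lambda,\qquad 1/2<\lambda<1.
\end{equation}
Here $\Lambda=[0,1]$. In dynamical terms, a particle starts at $0$. At time $n\geq1$ each particle is replaced by two children, each of which independently stays put or jumps to the right by $(1-\lambda)\lambda^{n-1}$, with equal probabilities. The set of occupied positions converges to $F$.

Up to an affine change of variable, this is the model of \cite{BGS}. Let $g=(\sqrt5-1)/2$. It was shown there that $F$ is almost surely the closure of its interior if $\lambda>g$, that it is totally disconnected if $\lambda=g$, and that it is disconnected if $1/\lambda$ is a Pisot number. The following questions were left open.
\begin{enumerate}[(Q1)]
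\item For which $\lambda>1/2$ is $F$ almost surely disconnected?
\item If $F$ has infinitely many gaps, how are their lengths distributed?
\item What are the dimension and the Lebesgue measure of $F$ when $\lambda=g$?
\item For which $\lambda\in(1/2,g)$ does $F$ contain intervals, and for which is it totally disconnected?
\end{enumerate}

We begin with our results for this example; the general versions are in Section \ref{sec:results}. A {\em gap} of $F$ is a bounded component of $\RR\setminus F$, and $G(\eps)$ denotes the number of gaps of length at least $\eps$. As in \cite{BGS}, we call $F$ {\em fractured} if every endpoint of a component of $\RR\setminus F$ is a limit of gaps. Let $\pi:\{1,2\}^\NN\to[0,1]$ be the coding map, and put $u(x):=\PP(x\notin F)$.

\begin{theorem}\label{thm:two-maps}
For the maps \eqref{eq:two-maps} and every $\lambda\in(1/2,1)$, almost surely, $F$ has positive Lebesgue measure, $F$ is fractured, and
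\[
\lim_{\eps\to0}\frac{\log G(\eps)}{\log(1/\eps)}=D(\lambda):=\frac{1}{\log(1/\lambda)}\sup_m\left\{h(m)+\frac12\int\log u(\pi\omega)\,dm(\omega)\right\}.
\]
Here $m$ runs over the shift-invariant probability measures on $\{1,2\}^\NN$, and $h(m)$ is the entropy of $m$. Moreover, $0<D(\lambda)<1$.
\end{theorem}

This answers (Q1)--(Q3). In particular, however close $\lambda$ is to $1$, the set $F$ has infinitely many gaps, and the $k$th longest has length $k^{-1/D(\lambda)+o(1)}$.

The second theorem concerns (Q4). By a {\em Cantorval} we mean a fractured compact set that is the closure of its interior; cf.\ \cite{MO}. Let $\beta_{KL}=1.78723\ldots$ be the Komornik--Loreti constant, so that $1/\beta_{KL}=0.55952\ldots$.

\begin{theorem}\label{thm:two-maps-topology}
For the maps \eqref{eq:two-maps} and each $\lambda\in(1/2,1)$, the set $F$ is either almost surely a Cantor set or almost surely a Cantorval.
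\begin{enumerate}[(i)]
\item If $\lambda+\lambda^2+\dots+\lambda^k=1$ for some $k\geq2$, then $F$ is a Cantor set of positive Lebesgue measure.
\item If $\lambda\geq0.6078$ and $\lambda\neq g$, or if $\lambda>1/\beta_{KL}$ is transcendental, then $F$ is a Cantorval and, almost surely,
\[
\dim_H\partial F=\dim_B\partial F=D(\lambda).
\]
\end{enumerate}
\end{theorem}

Thus $g$ is not a threshold for the existence of intervals, but an isolated exception. We do not answer (Q4) for all $\lambda$.

\subsection{Connections with the literature}

Dimension formulas for statistically self-similar sets, such as that of Mauldin and Williams \cite{MW}, usually assume that the pieces do not overlap. Results on the measure and the interior of overlapping random sets have mostly needed additional structure. One possibility is to perturb the maps with a continuous distribution, as in \cite{BR,DSSS}. Another is to assume an arithmetic structure that produces a branching process with finitely many types. This is the case for coordinate projections of fractal percolation \cite{FG}, and for the integer systems for which Orgov\'anyi and Simon \cite{OS} characterized positive Lebesgue measure by a Lyapunov exponent. Neither kind of structure is present in \eqref{eq:two-maps} for general $\lambda$.

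The closest work is \cite{BGS}. Besides the results quoted above, it shows that $F$ is fractured when $1/\lambda$ is a Pisot number. It also shows that the natural measure on $F$ is absolutely continuous for almost every $\lambda$, which gives positive Lebesgue measure for those parameters. That measure is singular in the Pisot case, and our proof does not use it. We know of no earlier result on the lengths of the gaps or on the dimension of $\partial F$.

Several ideas are borrowed. The formula for $D$ is suggested by the classical duality between a supercritical branching process conditioned to die out and a subcritical one \cite{AN}. Lower bounds obtained from an embedded non-overlapping construction appear in \cite{LW,AS}. Our way of producing intervals is a martingale version of a union bound of Benjamini and Kesten \cite{BK}, which was also used in \cite{BGS}; similar martingale estimates appear in \cite{PR}. The parameter ranges in Theorem \ref{thm:two-maps-topology}(ii) come from results on expansions in non-integer bases \cite{Baker,EJK,Sidorov}.

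\section{Definitions and statements of main results}\label{sec:results}

Let $N\geq2$ and $0<\lambda<1$, and consider the maps $f_i(x)=\lambda x+d_i$, where
\begin{equation}\label{eq:standing}
0=d_1<d_2<\dots<d_N=1-\lambda,\qquad \kappa:=\min_{1\le i<N}(\lambda+d_i-d_{i+1})>0.
\end{equation}
The attractor is $I:=[0,1]$, consecutive images of $I$ overlap in length at least $\kappa$, and $N\lambda>1$. For a word $w=w_1\dots w_n$ over $\{1,\dots,N\}$, write $|w|=n$, $w|k=w_1\dots w_k$, $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $I_w=f_w(I)$. The coding map $\pi:\{1,\dots,N\}^\NN\to I$ is defined by $\{\pi\omega\}=\bigcap_nI_{\omega|n}$.

Give the edges of the $N$-ary tree independent uniform labels in $\{1,\dots,N\}$, and let $\CF_n$ be the $\sigma$-algebra generated by the first $n$ levels. We call the vertices {\em particles}. The {\em label} of a particle $v$ is the word $w(v)$ read along the path from the root to $v$. We write $f_v=f_{w(v)}$ and $I_v=I_{w(v)}$, and say that $v$ {\em covers} the points of $I_v$. Let $E_n$ be the union of the intervals $I_v$ of level $n$, and put
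\[
F:=\bigcap_{n\geq0}E_n.
\]
Let $F_v\subset I_v$ be the set of points coded by the infinite paths through $v$. At each level, $F$ is the union of the sets $F_v$, and the sets $f_v^{-1}(F_v)$ are independent copies of $F$.

For $B\subset\RR$, put $u(B):=\PP(F\cap B=\emptyset)$, and let $u(x):=u(\{x\})$. The function $u$ can be computed without reference to the tree. It is the increasing limit of the functions $u_n(x)=\PP(x\notin E_n)$, which satisfy
\[
u_0=\mathbf 1_{\RR\setminus I},\qquad u_{n+1}=\Big(\frac1N\sum_{i=1}^Nu_n\circ f_i^{-1}\Big)^N.
\]
Set $\gamma:=1-1/N$ and
\begin{equation}\label{eq:D}
P:=\sup_m\left\{h(m)+\gamma\int\log u(\pi\omega)\,dm(\omega)\right\},\qquad D:=\frac{P}{\log(1/\lambda)},
\end{equation}
where $m$ runs over the shift-invariant probability measures on $\{1,\dots,N\}^\NN$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}. Then $0<D<1$, and the following hold almost surely.
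\begin{enumerate}[(i)]
\item $F$ has positive Lebesgue measure.
\item $F$ is fractured.
\item $\log G(\eps)/\log(1/\eps)\to D$ as $\eps\to0$.
\item $\dim_H\partial F\geq D$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:topology}
Assume \eqref{eq:standing}. Then $F$ is either almost surely a Cantor set or almost surely a Cantorval.
\begin{enumerate}[(i)]
\item If the points with at most countably many codings are dense in $I$, then $F$ is a Cantor set.
\item If every point of $I$ has either exactly one coding or uncountably many, then $F$ is a Cantorval and $\dim_H\partial F=\dim_B\partial F=D$ almost surely.
\end{enumerate}
\end{theorem}

For two maps, part (i) is already in \cite{BGS}. In that case $\partial F=F$ has dimension one, so the inequality in Theorem \ref{thm:main}(iv) can be strict.

\begin{remark}
{\rm
The $\eps$-neighborhood of $F$ exceeds $F$ in measure by $2\eps+\sum\min\{|J|,2\eps\}$, where the sum is over the gaps $J$. By Theorem \ref{thm:main}, this excess is $\eps^{1-D+o(1)}$ almost surely. So $1-D$ is the rate at which the measure of $F$ is approximated from outside.
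}
\end{remark}

Section \ref{sec:sketch} outlines the argument. Section \ref{sec:isolated} introduces isolated particles, and proves that $F$ is fractured and that $D>0$. Section \ref{sec:measure} shows that $F$ has positive measure and that $D<1$. The gaps are counted from above in Section \ref{sec:upper} and from below in Section \ref{sec:lower}. Theorem \ref{thm:topology} is proved in Section \ref{sec:boundary}, and the theorems of the Introduction in Section \ref{sec:special}.

\section{Sketch of proof of Theorem \ref{thm:main}}\label{sec:sketch}

Nothing in this section is used later.

Fix $x\in I$ and follow the particles that cover $x$. Each coding of $x$ is followed by a critical branching process. Because of the overlaps a typical $x$ has exponentially many codings, so the whole process is supercritical. This accounts for the positive measure.

A point in a gap of length about $\lambda^n$ is one for which the process lives for about $n$ generations and then dies. By analogy with Galton--Watson processes, the cheapest way to do this should be to keep a single line of descent. We therefore count {\em isolated} particles, whose intervals are not met by the offspring of any other particle of the same level. For a particle labelled $w$ to be isolated, the $N-1$ siblings at each step of its ancestral line must miss $I_w$. This gives a product of values of $u^\gamma$. Replacing small intervals by points turns the product into a Birkhoff sum, and leads to \eqref{eq:D}.

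The last replacement cannot be justified by continuity. For $\lambda=g$, the function $u$ equals one on a dense set and is less than one on a set of positive measure. Nor is the number of particles near a gap bounded. We show instead that this number is at most polynomial in $n$. An exact formula for a generating function, combined with H\"older's inequality, then shows that reducing a population of polynomial size to a single particle costs only a polynomial factor. This is the main step of the upper bound.

For $D>0$, we look at the particles near the leftmost point of $F$. Whatever their number and positions, we can choose a threshold that exactly one of them crosses with probability bounded below. Hence isolated particles exist almost surely, and a renewal argument makes their expected number grow exponentially. For $D<1$, we reveal a uniformly distributed point $x$ together with the tree, and find a function of the population that decreases geometrically in mean.

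\section{Isolated particles}\label{sec:isolated}

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the maps. Fix $k_*\in\NN$ with $\lambda^{k_*}<\min\{d_2,d_N-d_{N-1}\}$. The left endpoints of $I_w$ and $I_{ww'}$ differ by $\sum_id_{w_i'}\lambda^{|w|+i-1}$, and there is a similar formula for the right endpoints. Hence:
\begin{equation}\label{eq:runs}
\parbox{0.82\textwidth}{if $I_{ww'}$ comes within $\lambda^{|w|+k}$ of the left (right) endpoint of $I_w$, then all letters of $w'$ in positions at most $k-k_*$ equal $1$ (respectively $N$).}
\end{equation}

Let $Y_k$ be the number of particles labelled $1^k$. This is a critical Galton--Watson process with offspring law $\mathrm{Bin}(N,1/N)$. The number of particles with any other given label of length $k$ has the same law as $Y_k$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
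\item We have $c/(k+1)\leq\PP(Y_k>0)\leq C/(k+1)$ and $\PP(Y_k=1)\geq c/(k+1)^2$. If $k\leq n$, then $\PP(Y_k>n^3)\leq2e^{-n^2/5}$.
\item If $B$ is an interval with $|B\cap I|\geq t>0$, then $1-u(B)\geq c/(1+\log(1/t))$.
\item There is $k_0$ such that $\PP(E_{k_0}\cap B=\emptyset)\geq c$ for every interval $B$ with $|B|\leq\max\{\lambda,1/2\}$. In particular, $u(B)\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bounds on $q_k:=\PP(Y_k>0)$ are Kolmogorov's estimate \cite{AN}. Differentiating the generating function at $0$ gives $\PP(Y_k=1)=\prod_{j<k}(1-q_j/N)^{N-1}$. Since $q_{j+1}=1-(1-q_j/N)^N$, the $j$th factor is $(q_{j+1}/q_j)^2(1+O(q_j^2))$. As $\sum q_j^2<\infty$, the product is at least $cq_k^2$. Next, write $\EE(1+\frac1{4n})^{Y_k}=1+t_k$. Then $t_{k+1}\leq e^{t_k}-1\leq t_k+t_k^2$ as long as $t_k\leq1$, so $t_k\leq1/(2n)$ for $k\leq n$ by induction. Markov's inequality gives the tail bound.

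(b) The set $B\cap I$ contains an interval $I_w$ as soon as $\lambda^{|w|}\leq t/2$. Apply (a).

(c) One of the points $0,1$ is at distance at least $c$ from $B$. With probability $c$, all edges in the first $k_0$ levels have label $1$, and likewise for the label $N$.
\end{proof}

Fix $k$ with $\lambda^k<1/4$. Let $\CS$ be the event that all level $k$ descendants of the first child of the root are labelled $1^k$, and all other level $k$ particles are labelled $N^k$. Then $\PP(\CS)>0$, and on $\CS$ the set $F$ has a gap of length at least $1/2$.

Call a particle $v$ {\em isolated} if $F_{v'}\cap I_v=\emptyset$ for all other particles $v'$ of the same level. In that case $F\cap I_v=F_v$. Whether $v$ is isolated does not depend on the subtree below $v$. If $v$ is isolated, then a descendant of $v$ is isolated exactly when it is isolated within that subtree.

At most one isolated particle has a given label $w$. Let $z_w$ be the probability that there is one. There are $N^n$ particles of level $n=|w|$, and each has label $w$ with probability $N^{-n}$. The part of $F$ produced by one child of the root misses a set $B$ with probability $u(B)^{1/N}$. Looking at the $N-1$ siblings at each step of the ancestral line, we obtain
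\begin{equation}\label{eq:zw}
z_w=\prod_{k=0}^{n-1}u\big(f_{w|k}^{-1}I_w\big)^\gamma=\prod_{k=1}^{n}u(I_{w_k\dots w_n})^\gamma\geq c^n,
\end{equation}
where the inequality follows from Lemma \ref{lem:basic}(c). Let $Z_n:=\sum_{|w|=n}z_w$ be the expected number of isolated particles of level $n$.

\begin{lemma}\label{lem:pressure}
We have $\lim_{n}n^{-1}\log Z_n=\sup_{n}n^{-1}\log Z_n=P$.
\end{lemma}

\begin{proof}
By \eqref{eq:zw}, $z_{ww'}\geq z_wz_{w'}$. So the limit exists and equals the supremum; call it $P'$. The functions $\phi_k(\omega):=\gamma\log u(I_{\omega|k})$, $k\geq1$, are uniformly bounded. Since $F$ is compact, they increase to $\phi:=\gamma\log u\circ\pi$. With $\sigma$ denoting the shift, \eqref{eq:zw} says that $\log z_{\omega|n}=\sum_{j<n}\phi_{n-j}(\sigma^j\omega)$.

If $m$ is invariant, Jensen's inequality gives
\[
\log Z_n\geq-\sum_{|w|=n}m[w]\log m[w]+\sum_{k=1}^n\int\phi_k\,dm.
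\]
Dividing by $n$ and letting $n\to\infty$, we get $P'\geq P$. Conversely, take the measure under which successive blocks of length $n$ are independent with law $(z_w/Z_n)$, and let $m$ be the average of its first $n$ shifts. Since $\phi\geq\phi_k$,
\[
h(m)+\int\phi\,dm\geq\frac1n\sum_{|w|=n}\frac{z_w}{Z_n}\Big(\log\frac{Z_n}{z_w}+\log z_w\Big)=\frac{\log Z_n}{n}.
\]
Thus $P\geq P'$.
\end{proof}

The next lemma produces isolated particles almost surely. By reflection, it has a counterpart for the points $\max(F\cap(-\infty,q))$.

\begin{lemma}\label{lem:existence}
Let $\CE$ be an event of positive probability. Almost surely, the following holds for every rational $q\notin F$ with $F\cap(q,\infty)\neq\emptyset$. There are isolated particles of arbitrarily high level whose subtrees belong to $\CE$, and whose intervals lie to the right of $q$ and arbitrarily close to $b:=\min(F\cap(q,\infty))$.
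\end{lemma}

\begin{proof}
In this proof $c$ may depend on $\CE$. Put $\tau(y):=1/(1+\log(1/y))$ for $0<y\leq1$, and $\tau(y):=0$ for $y\leq0$. This function is continuous.

\medskip
{\em Step 1. (One particle)} By \eqref{eq:runs} and Lemma \ref{lem:basic}(a), there is $C_0\geq1$ with
\begin{equation}\label{eq:reach}
\PP(\min F\leq y)\leq C_0\tau(y),\qquad y\leq1.
\end{equation}
Let $S(y)$ be the event that some isolated particle has its subtree in $\CE$ and its interval in $[0,y]$. We claim that
\begin{equation}\label{eq:success}
\PP(S(y))\geq c\tau(y),\qquad y\leq1.
\end{equation}
Let $T$ be the extinction time of $(Y_k)$, which is almost surely finite. By \eqref{eq:zw}, with positive probability there is an isolated particle labelled $1^{k_*}$ whose subtree is in $\CE$. Choose $t_0$ so that the intersection $\CE'$ of this event with $\{T=t_0\}$ has positive probability.

Suppose that $\lambda^t\leq y$, that $Y_t=1$, and that the subtree of the particle labelled $1^t$ is in $\CE'$. All other intervals of level $t$ lie to the right of $\lambda^{t+k_*}$, so $S(y)$ occurs. Also $T=t+t_0$, so these events are disjoint for different $t$. Each has probability at least $c/(t+1)^2$. Summing over $t$ gives \eqref{eq:success}.

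\medskip
{\em Step 2. (Many particles)} Fix $q$. Let $H_n\in\CF_n$ be the event that $q\notin E_n$ and $E_n\cap(q,\infty)\neq\emptyset$. These events increase to the event that $q$ is as in the statement. Condition on $\CF_n$ and assume $H_n$. Consider the level $n$ particles $v$ to the right of $q$. Let $a_v$ be the left endpoint of $I_v$, and let $a:=\min a_v$. By continuity we can choose $x\in(a,a+\lambda^n]$ such that the numbers $y_v:=(x-a_v)\lambda^{-n}$ satisfy
\[
\sum_v\tau(y_v)=\frac1{2C_0}.
\]
For each $v$, consider the event that the subtree of $v$ is in $S(y_v)$, while $\min F_{v'}>x$ for all the other particles $v'$ under consideration. These events are disjoint. By independence, \eqref{eq:reach} and \eqref{eq:success}, the one indexed by $v$ has conditional probability at least $c\tau(y_v)/2$. So one of them occurs with conditional probability at least $c$. When it does, the particle supplied by $S(y_v)$ is isolated in the whole tree. Both its interval and the point $b$ lie in $[a,a+\lambda^n]$.

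Let $A_n$ be the event that there is an isolated particle of level at least $n$, with subtree in $\CE$, whose interval lies in $(q,\infty)\cap[b-\lambda^n,b+\lambda^n]$. The events $A_n$ decrease. So $\PP(A_n\mid\CF_j)\geq c\mathbf 1_{H_j}$ for all $j\geq n$. By L\'evy's zero-one law, $A_n$ holds almost surely on $\bigcup_jH_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Lemma \ref{lem:existence} and its reflection with $\CE=\CS$. If $v$ is isolated and its subtree is in $\CS$, then $F$ has a gap inside $I_v$.
\end{proof}

\begin{proposition}\label{prop:positive}
We have $P>0$.
\end{proposition}

\begin{proof}
Call an isolated particle of positive level {\em primary} if none of its proper ancestors, apart from the root, is isolated. Let $\rho_k$ be the expected number of primary particles of level $k$. Whether a particle is primary does not depend on its subtree. Hence $Z_0=1$ and $Z_n=\sum_{k=1}^n\rho_kZ_{n-k}$ for $n\geq1$.

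By Lemma \ref{lem:existence} and its reflection, there are almost surely isolated particles of positive level arbitrarily close to $\min F$ and to $\max F$. So there is almost surely a primary particle. On $\CS$ there are at least two, because particles near $\min F$ and near $\max F$ descend from different children of the root. Thus $\sum_k\rho_k>1$, and so $\sum_k\rho_ke^{-sk}>1$ for some $s>0$. The renewal equation now gives $\sum_nZ_ne^{-sn}=\infty$, whence $P\geq s$.
\end{proof}

\section{The Lebesgue measure of $F$}\label{sec:measure}

We use the notation
\[
\xi(v):=\PP(v\text{ is isolated}\mid\CF_n)=\prod_{v'\neq v}u\big(f_{v'}^{-1}I_v\big)
\]
for a particle $v$ of level $n$, where the product is over the particles of that level.

\begin{proposition}\label{prop:measure}
We have $\EE|F|>0$ and $P<\log(1/\lambda)$.
\end{proposition}

\begin{proof}
Fix $k_1$ with $\lambda^{k_1-1}\leq1/4$. Then choose $\ell\in\NN$ large and $\delta>0$ small, so that
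\begin{equation}\label{eq:ell}
\lambda^{\ell-k_1}\leq\kappa/4,\qquad 4N^{k_1+k_*}\leq\lambda^{-\ell/4},\qquad N^\delta\leq\lambda^{-1/4}.
\end{equation}
Let $x$ be uniform in $[0,1)$ and independent of the labels. Let $Q_j$ be the dyadic interval containing $x$ whose length lies in $(\frac12\lambda^{(j+1)\ell-k_1},\lambda^{(j+1)\ell-k_1}]$. Let $S_j$ be the number of particles $v$ of level $j\ell$ with $I_v\supset Q_j$, so that $S_0=1$. Finally, let $\CG_j$ be generated by $\CF_{j\ell}$ and $Q_j$.

\medskip
{\em Step 1. (Growth in mean)} Suppose $|w|=j\ell$ and $I_w\supset Q_j$. Let $\nu(w)$ be the number of words $w'$ of length $\ell$ with $I_{ww'}\supset Q_{j+1}$. By \eqref{eq:standing}, a subinterval of $I$ of length at most $\kappa$ is contained in some $I_i$. Applying this $\ell$ times gives $\nu(w)\geq1$.

By the choice of $k_1$, the interval $Q_j$ contains some $I_{ww''}$ with $|w''|=\ell-1$. The overlap $I_{ww''1}\cap I_{ww''2}$ has length at least $2|Q_{j+1}|$, so it contains one of the possible intervals $Q_{j+1}$. Hence $\nu(w)\geq2$ with conditional probability at least $\lambda^\ell/2$, given $\CG_j$.

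Let $S'\leq S_{j+1}$ count those particles in $S_{j+1}$ that descend from the $S_j$ particles above. Given $\CG_j$ and $Q_{j+1}$, it is a sum of $S_j$ independent variables with values in $[0,N^\ell]$ and means $\nu(w(v))$. Its conditional variance is therefore at most $N^{2\ell}S_j$, and its conditional mean $\mu$ satisfies
\[
S_j\leq\mu\leq N^\ell S_j,\qquad\EE(\mu\mid\CG_j)\geq(1+\lambda^\ell/2)S_j.
\]

\medskip
{\em Step 2. (A supermartingale)} Put $\Phi(t):=1/(1+\eta t)$, where $\eta:=\lambda^\ell N^{-3\ell}/4$. We use the identity
\[
\Phi(S')=\Phi(\mu)-\eta(S'-\mu)\Phi(\mu)^2+\eta^2(S'-\mu)^2\Phi(\mu)^2\Phi(S')
\]
and the bound $\Phi(S_j)-\Phi(\mu)\geq\eta N^{-\ell}(\mu-S_j)\Phi(S_j)^2$. Together with Step 1, they give
\[
\EE\big(\Phi(S_{j+1})\mid\CG_j\big)\leq\Phi(S_j)-\eta S_j\Phi(S_j)^2\Big(\frac{\lambda^\ell}{2N^\ell}-\eta N^{2\ell}\Big).
\]
The bracket is positive, and $\eta S_j\Phi(S_j)\geq\eta/(1+\eta)$ if $S_j\geq1$. Let $V_j:=\#\{i<j:S_i\geq1\}$. It follows that $\Phi(S_j)\vartheta^{-V_j}$ is a supermartingale for some $\vartheta\in(0,1)$.

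In particular, $\PP(S_j=0)\leq\EE\Phi(S_j)\leq\Phi(1)$. If $S_j\geq1$, then $x\in E_{j\ell}$. Hence $\EE|E_{j\ell}|\geq1-\Phi(1)$ for all $j$, and so $\EE|F|>0$.

\medskip
{\em Step 3. (Isolated particles are rare)} Let $n=J\ell$, and cut each word of length $n$ into $J$ blocks of length $\ell$. Call a block {\em extreme} if its first $\ell-k_1-k_*$ letters are all $1$ or all $N$. Call a word {\em ordinary} if at least $\delta J$ of its blocks are not extreme. By \eqref{eq:ell}, the number of words that are not ordinary is at most
\[
2^J(2N^{k_1+k_*})^JN^{\delta n}\leq\lambda^{-n/2}.
\]

Let $v$ be a particle of level $n$ with an ordinary label $w$, and suppose that $x$ lies in the middle half of $I_v$. If $j<J$ and $I_{w|j\ell}\not\supset Q_j$, then $x$ is within $\lambda^{(j+1)\ell-k_1}$ of an endpoint of $I_{w|j\ell}$. By \eqref{eq:runs}, block number $j+1$ is then extreme. Therefore $V_J\geq\delta J$. Also $Q_J\subset I_v$, so $v$ is one of the $S_J$ particles whose intervals contain $Q_J$. By Lemma \ref{lem:basic}(b), each of the others produces a point of $Q_J$ with conditional probability at least $c$. Hence $\xi(v)\leq(1-c)^{S_J-1}$. Summing over $v$ and taking expectations, we get
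\begin{align*}
\frac{\lambda^n}2\sum_{w\text{ ordinary}}z_w&\leq\EE\big(S_J(1-c)^{S_J-1};\,V_J\geq\delta J\big)\\
&\leq C\,\EE\big(\Phi(S_J);\,V_J\geq\delta J\big)\leq C\vartheta^{\delta J}.
\end{align*}
Since $z_w\leq1$, we conclude that $Z_n\leq\lambda^{-n/2}+C\lambda^{-n}\vartheta^{\delta n/\ell}$. Now apply Lemma \ref{lem:pressure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The set $F$ is null only if the $N$ independent sets $F_v$ of level one are null. So $p:=\PP(|F|=0)$ satisfies $p\leq p^N$. Since $p<1$ by Proposition \ref{prop:measure}, we have $p=0$.
\end{proof}

Propositions \ref{prop:positive} and \ref{prop:measure} also show that $0<D<1$.

\section{Proof of the upper bound}\label{sec:upper}

Let $\CN_n$ be the set of multiples of $\lambda^n/32$ in $I$. We call $x\in\CN_n$ {\em $(n,L)$-thin} if $\dist(x,F)\leq\lambda^n/8$ and at most $L$ particles of level $n$ have intervals meeting $[x-\lambda^n/4,x+\lambda^n/4]$.

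\begin{proposition}\label{prop:thin}
For $L\geq n\geq1$, the expected number of $(n,L)$-thin points is at most $CL^Ce^{Pn}$.
\end{proposition}

\begin{proof}
Since $\#\CN_n\leq33N^n$ and $P>0$, we may ignore the points that are thin with probability less than $N^{-n}$. Fix any other $x\in\CN_n$. Write $B_r:=[x-r,x+r]$ for $\lambda^n/8\leq r\leq\lambda^n/4$, and $B^*:=B_{\lambda^n/4}$. Let $K$ be the number of level $n$ particles with $I_v\cap B^*\neq\emptyset$, and let $J_r\leq K$ be the number with $F_v\cap B_r\neq\emptyset$. Put
\[
y(r):=\EE\big(e^{-K/L};\,J_r\geq1\big).
\]
This is a nondecreasing function of $r$, and
\begin{equation}\label{eq:y-bounds}
N^{-n}\leq\PP(x\text{ is thin})\leq e\,y(r)\leq e.
\end{equation}
If $K>2Ln\log N$, then $e^{-K/L}J_r\leq N^{-n}$. Otherwise $J_r\leq2Ln\log N$. Hence
\begin{equation}\label{eq:mean}
\EE\big(e^{-K/L}J_r\big)\leq CLn\,y(r)+N^{-n}\leq CL^2y(r).
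\end{equation}

\medskip
{\em Step 1. (Two sums over words)} Consider a particle $v$ with label $w$, where $|w|\leq n$. Let $K_v$ be the contribution to $K$ of its level $n$ descendants, where a particle counts as its own descendant. Define
\[
a_w:=\EE\big(e^{-K_v/L}\big),\qquad b_w:=\EE\big(e^{-K_v/L};\,F_v\cap B_r=\emptyset\big),
\]
with the label of $v$ held fixed. Only $b_w$ depends on $r$. We have
\begin{equation}\label{eq:ab}
c\leq b_w\leq a_w\leq1,\qquad b_w\leq u\big(f_w^{-1}B_r\big).
\end{equation}
To see the first inequality, note that $f_w^{-1}B^*$ has length at most $1/2$. By Lemma \ref{lem:basic}(c), with probability at least $c$ the descendants of $v$ that are $k_0$ levels below it all have intervals disjoint from $B^*$. In that case $F_v\cap B_r=\emptyset$ and $K_v\leq N^{k_0}$.

For $|w|<n$, independence of the children gives $a_w^{1/N}=N^{-1}\sum_ia_{wi}$, and the same for $b_w$. Factoring a difference of $N$th powers, we find
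\[
a_w-b_w=g_w\sum_{i=1}^N(a_{wi}-b_{wi}),\qquad g_w:=\frac1N\sum_{j=0}^{N-1}a_w^{j/N}b_w^{(N-1-j)/N}.
\]
There is a constant $\theta\in(0,1)$ such that
\begin{equation}\label{eq:interpolation}
g_w\leq\gamma a_w^\gamma+(1-\gamma)b_w^\gamma\leq a_w^{\gamma\theta}b_w^{\gamma(1-\theta)}.
\end{equation}
Indeed, by \eqref{eq:ab} the ratio $t=(a_w/b_w)^\gamma$ lies in a fixed interval $[1,C]$. If $\theta<1$ is chosen so that $\gamma C+1-\gamma\leq C^\theta$, then $\gamma t+1-\gamma\leq t^\theta$ on this interval, by concavity.

For $|w|=n$, put
\[
t_w(r):=a_w-b_w,\qquad\alpha_w:=\prod_{k<n}a_{w|k}^\gamma,\qquad\beta_w(r):=\prod_{k<n}b_{w|k}^\gamma\leq\alpha_w.
\]
Note that $t_w(r)\in[0,1]$ is nondecreasing in $r$, and vanishes unless $I_w$ meets $B_r$. Since $y(r)=a_\emptyset-b_\emptyset$, iterating the recursion and using \eqref{eq:interpolation} gives
\begin{equation}\label{eq:first-sum}
y(r)\leq\sum_{|w|=n}t_w(r)\,\alpha_w^\theta\,\beta_w(r)^{1-\theta}.
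\end{equation}
On the other hand, summing over the particles counted by $J_r$, as in the derivation of \eqref{eq:zw}, and using \eqref{eq:mean}, we get
\begin{equation}\label{eq:second-sum}
\sum_{|w|=n}t_w(r)\,\alpha_w=\EE\big(e^{-K/L}J_r\big)\leq CL^2y(r).
\end{equation}

\medskip
{\em Step 2. (Choice of the radius)} Divide $[\lambda^n/8,\lambda^n/4]$ into $n$ equal intervals. By \eqref{eq:y-bounds}, one of them, say $[r_1,r_2]$, satisfies $y(r_2)\leq eN\,y(r_1)$. Let $0<\zeta<1/8$. Call $w$ {\em marginal} for $r$ if $I_w\cap B_r$ is nonempty and shorter than $\zeta\lambda^n$. This requires $0\leq r-\dist(x,I_w)<\zeta\lambda^n$. So by \eqref{eq:second-sum}, the average over $r\in[r_1,r_2]$ of the sum $\sum_{w\text{ marginal}}t_w(r)\alpha_w$ is at most
\[
8n\zeta\sum_{|w|=n}t_w(r_2)\alpha_w\leq CL^3\zeta\,y(r_1).
\]
Take $\zeta=cL^{-3}$ with $c$ small enough. Then we can fix $r\in[r_1,r_2]$ for which the marginal words contribute at most $y(r)/2$ to \eqref{eq:first-sum}.

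\medskip
{\em Step 3. (Conclusion)} Let $W$ be the set of words of length $n$ with $|I_w\cap B_r|\geq\zeta\lambda^n$. By \eqref{eq:first-sum}, \eqref{eq:second-sum} and H\"older's inequality,
\[
\frac{y(r)}2\leq\big(CL^2y(r)\big)^\theta\Big(\sum_{w\in W}\beta_w(r)\Big)^{1-\theta}.
\]
Therefore $y(r)\leq CL^C\sum_{w\in W}\beta_w(r)$.

Let $k$ be the least integer with $\lambda^k\leq\zeta/2$, so that $k\leq C+C\log L$. Each $w\in W$ has an extension $ww'$ with $|w'|=k$ and $I_{ww'}\subset B_r$. By \eqref{eq:ab} and \eqref{eq:zw},
\[
\beta_w(r)\leq\prod_{j<n}u\big(f_{w|j}^{-1}I_{ww'}\big)^\gamma=\frac{z_{ww'}}{z_{w'}}\leq CL^Cz_{ww'}.
\]
With \eqref{eq:y-bounds}, this yields
\[
\PP(x\text{ is thin})\leq CL^C\sum_{|w|=n+k,\ I_w\subset B^*}z_w.
\]
Now sum over $x$. Each word occurs for boundedly many $x\in\CN_n$, and $Z_{n+k}\leq e^{P(n+k)}\leq CL^Ce^{Pn}$ by Lemma \ref{lem:pressure}.
\end{proof}

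To apply the proposition, we must control the particles that are close to a point without covering it. Let $X_k(x)$ be the number of level $k$ particles covering $x$. Let $\Omega_n$ be the event that, within the first $n$ levels, no particle has more than $n^3$ descendants with a common label. By Lemma \ref{lem:basic}(a),
\begin{equation}\label{eq:Omega}
\PP(\Omega_n^c)\leq Cn^2N^{2n}e^{-n^2/5}.
\end{equation}
So almost surely $\Omega_n$ holds for all large $n$.

\begin{lemma}\label{lem:piles}
Let $n$ be large, and assume $\Omega_n$. Suppose $x\in I$, $j\leq n$, and $X_k(x)\leq Nn^3$ for all $k\leq j$. Then at most $n^8$ particles of level $j$ have intervals within distance $\lambda^j$ of $x$.
\end{lemma}

\begin{proof}
Let $v$ be such a particle. Let $v'$ be its last ancestor that covers $x$ (possibly $v$ itself), and let $k$ be the level of $v'$. If $k<j$, then the ancestor of level $k+1$ does not cover $x$, so $I_v$ comes within $\lambda^j$ of an endpoint of that ancestor's interval. By \eqref{eq:runs}, the letters of $w(v)$ in positions $k+2,\dots,j-k_*$ are all $1$ or all $N$. Thus, given $v'$, there are at most $2N^{k_*+1}$ possibilities for $w(v)$, and each is the label of at most $n^3$ descendants of $v'$. The total number is at most $Cn^3\sum_{k\leq j}X_k(x)\leq Cn^7$.
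\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(iii)]
Let $x\in\CN_n$ and $k\leq n$. By Lemma \ref{lem:basic}(b), given $\CF_k$, each level $k$ particle covering $x$ independently produces a point at distance less than $\lambda^n/16$ from $x$ with probability at least $c/n$. Hence
\[
\PP\big(X_k(x)>n^3,\ \dist(x,F)\geq\lambda^n/16\big)\leq e^{-cn^2}.
\]
By the Borel--Cantelli lemma, almost surely none of these $O(nN^n)$ events occurs when $n$ is large.

Every gap of length at least $\lambda^n$ contains a point $x\in\CN_n$ with $\lambda^n/16\leq\dist(x,F)\leq\lambda^n/8$. For large $n$, this point is $(n,n^8)$-thin by Lemma \ref{lem:piles}. So Proposition \ref{prop:thin}, Markov's inequality and the Borel--Cantelli lemma show that, almost surely,
\[
G(\lambda^n)\leq n^Ce^{Pn}\qquad\text{for all large }n.
\]
Since $G$ is monotone, the upper bound follows.
\end{proof}

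\section{Proof of the lower bound}\label{sec:lower}

We would like to regard the isolated particles as a Galton--Watson process. The obstacle is that the isolation of one particle may depend on the subtree of another. We remove this dependence at a polynomial cost.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(iii), and of (iv)]
Fix a large $n$. Divide $[0,1)$ into consecutive half-open cells of length $\lambda^n/2$, and assign each level $n$ particle to the cell containing its left endpoint. Two particles in the same cell have intervals that overlap in length at least $\lambda^n/2$. By Lemma \ref{lem:basic}(b), a particle in a cell with $k$ particles has $\xi(v)\leq(1-c)^{k-1}$. So the cells with more than $n^2$ particles contribute at most $N^n(1-c)^{n^2}$ to $\sum_v\xi(v)$.

In each occupied cell, choose a particle that maximizes $\xi$. Split the cells into four classes according to their index modulo $4$, and {\em select} the chosen particles in the class for which the sum of their values $\xi(v)$ is largest. Ties are broken by a fixed rule. The selection is $\CF_n$-measurable, and the selected particles have disjoint intervals. Call the selected particles that are isolated the {\em heirs} of the root. Their expected number $m_n$ satisfies
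\[
m_n\geq\frac{Z_n-N^n(1-c)^{n^2}}{4n^2}.
\]
Put $s_n:=\log m_n/(n\log(1/\lambda))$. By Lemma \ref{lem:pressure} and Proposition \ref{prop:positive}, $\liminf s_n\geq D>0$. We may assume that $m_n>1$.

Because the selected intervals are disjoint, the set of heirs does not depend on the subtrees of the selected particles. Given the heirs, their subtrees are therefore independent copies of the whole tree. Repeating the construction in each of them gives a supercritical Galton--Watson process with mean $m_n$ and bounded offspring. Its $j$th generation consists of isolated particles of level $jn$ with disjoint intervals.

Almost surely on survival, the size of generation $j$ is asymptotic to a positive multiple of $m_n^j$ \cite{AN}. Given generation $j$, each of its members independently has its subtree in $\CS$ with probability $\PP(\CS)$. Each such member contributes a different gap of $F$, of length at least $\lambda^{jn}/2$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely on survival,
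\begin{equation}\label{eq:lower-gaps}
\liminf_{\eps\to0}\frac{\log G(\eps)}{\log(1/\eps)}\geq s_n.
\end{equation}

The intervals of the successive generations form a non-overlapping random recursive construction. By \cite{MW}, almost surely on survival, its limit set has Hausdorff dimension equal to the solution $s$ of $m_n\lambda^{ns}=1$, which is $s_n$. The limit set is contained in $F$. Since $0\notin F$ almost surely, the left endpoint of $I_v$ lies outside $F$ for every isolated $v$. So the limit set is contained in $\partial F$, and
\begin{equation}\label{eq:lower-boundary}
\dim_H\partial F\geq s_n.
\end{equation}

Thus the event $\CE$ that \eqref{eq:lower-gaps} and \eqref{eq:lower-boundary} both hold has positive probability. By Lemma \ref{lem:existence}, almost surely some isolated particle $v$ has its subtree in $\CE$. Since $F\cap I_v=F_v$, both inequalities then hold for $F$ itself. Letting $n\to\infty$ completes the proof of Theorem \ref{thm:main}.
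\end{proof}

\section{Intervals and the boundary}\label{sec:boundary}

Let $R:=\bigcup_{i\neq j}(I_i\cap I_j)$ be the overlap region, and let $O\subset R$ be the union of the interiors of the intervals $I_i\cap I_j$.

\begin{lemma}\label{lem:cover}
Suppose every point of $I$ has one coding or uncountably many. Then there is an open set $V\supset R$ with $\PP(V\subset F)>0$.
\end{lemma}

\begin{proof}
Let $x\in R$. Its codings form an uncountable compact set, which contains a nonempty perfect set. Suppose this perfect set branches after the word $w$, into the letters $i\neq j$. Then $f_{wi}^{-1}x$ and $f_{wj}^{-1}x$ have infinitely many codings. They are therefore different from $0$ and $1$, and so $x\in f_w(O)$. A perfect set branches after two words $w,w'$ neither of which is a prefix of the other. By compactness, $R$ is covered by finitely many open sets $f_w(O)\cap f_{w'}(O)$ with $w,w'$ of this kind. Let $V$ be their union, and let $\ell$ bound the lengths of the words involved.

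Given $x\in V$, take the first set in this finite list that contains $x$, and choose $w$ or $w'$ with equal probabilities. The corresponding preimage of $x$ lies in $O\subset V$, so we can repeat the procedure indefinitely. This defines a probability measure $m_x$ on the codings of $x$, with
\[
m_x[w]\leq2^{-\lfloor|w|/\ell\rfloor}\qquad\text{for every word }w.
\]
The vector $(m_x[w])_{|w|=k}$ is determined by the position of $x$ relative to $O(N^k)$ points. So it takes $O(N^k)$ values as $x$ varies.

Let $W_k(x)$ be the sum of $m_x[w(v)]$ over the particles $v$ of level $k$. Given $\CF_k$, the variable $W_{k+1}(x)$ has mean $W_k(x)$, and it is a sum of independent terms with values in $[0,Nm_x[w(v)]]$. On $\{W_k(x)\leq2\}$, Hoeffding's inequality gives
\[
\PP\big(|W_{k+1}(x)-W_k(x)|>k^{-2}\mid\CF_k\big)\leq2\exp\big(-c\,2^{k/\ell}k^{-4}\big).
\]
These bounds remain summable after multiplication by $N^k$.

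Choose $k_2$ large, and condition on the event that every word of length $k_2$ labels exactly one particle. This event has positive probability, and on it $W_{k_2}(x)=1$ for all $x\in V$. By a union bound over the first step at which an increment is too large, with conditional probability at least $1/2$ we have $|W_k(x)-1|\leq1/2$ for all $k\geq k_2$ and all $x\in V$. Since $W_k(x)>0$ implies $x\in E_k$, we then have $V\subset F$.
\end{proof}

Let $U_k$ be the set of points that lie in $I_w$ for exactly one word $w$ of length $k$.

\begin{lemma}\label{lem:unique}
The set $U_k$ can be covered by $C(k+1)^Ce^{Pk}$ intervals of length $\lambda^k$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Let $y\in U_k$, and let $x\in\CN_k$ be within $\lambda^k/32$ of $y$. For each $j\leq k$, only one word of length $j$ has an interval containing $y$. So on $\Omega_k$ we have $X_j(y)\leq k^3$ for all $j\leq k$. By Lemma \ref{lem:basic}(b), $\dist(y,F)\leq\lambda^k/32$ with probability at least $c/k$. By \eqref{eq:Omega} and Lemma \ref{lem:piles}, $x$ is $(k,k^8)$-thin with probability at least $c/k$. Proposition \ref{prop:thin} shows that there are at most $Ck^Ce^{Pk}$ such points $x$.
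\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:topology}]
The probability $p$ that $F$ has empty interior satisfies $p\leq p^N$, so $p\in\{0,1\}$. By Theorem \ref{thm:main}, almost surely $F$ is fractured and every $F_v$ has positive measure, so $F$ is perfect. If $p=1$, then $F$ is a Cantor set. If $p=0$, then every $F_v$ has interior points, so $F$ is the closure of its interior and hence a Cantorval.

(i) A given coding is almost surely not seen in the tree, by Lemma \ref{lem:basic}(a). So a point with at most countably many codings is almost surely not in $F$. Applying this to a countable dense set of such points gives $p=1$.

(ii) Lemma \ref{lem:cover} gives $p=0$. In view of Theorem \ref{thm:main}(iv), it remains to prove that $\overline{\dim}_B\,\partial F\leq D$. Choose $\eta\in(0,1/32]$ such that $V$ contains the closed $\eta$-neighborhood of $R$. For each multiple $x\in I$ of $\eta\lambda^n$, put $Q_x:=[x-\eta\lambda^n,x+\eta\lambda^n]$. The interiors of these intervals cover $I$. We count those that meet $\partial F$.

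Suppose that a particle $v$ of level $j\leq n$ covers $x$, and that $f_v^{-1}x\notin U_{n-j}$. Then $x\in f_vf_{w}(R)$ for some word $w$ of length less than $n-j$, and hence $Q_x\subset f_vf_w(V)$. By Lemmas \ref{lem:basic}(a) and \ref{lem:cover}, the inclusion $Q_x\subset F_v$ has probability at least $c/n$, given $\CF_j$. These events are conditionally independent for different $v$. By the Borel--Cantelli lemma, almost surely the following holds for all large $n$:
\begin{equation}\label{eq:tame}
\parbox{0.82\textwidth}{if $Q_x\not\subset F$, $j\leq n$ and $X_j(x)>n^3$, then $x\in f_v(U_{n-j})$ for some particle $v$ of level $j$.}
\end{equation}

Assume \eqref{eq:tame} and $\Omega_n$, and suppose that the interior of $Q_x$ meets $\partial F$. Then $Q_x\not\subset F$ and $\dist(x,F)\leq\lambda^n/32$. Let $j\geq1$ be the first level with $X_j(x)>n^3$, or let $j=n$ if there is no such level up to $n$. Then $X_k(x)\leq Nn^3$ for all $k\leq j$. By Lemma \ref{lem:piles}, a point $x'\in\CN_j$ within $\lambda^j/32$ of $x$ is $(j,n^8)$-thin.

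If $j=n$, then $x'$ determines $x$ up to boundedly many choices. If $j<n$, then $x\in f_v(U_{n-j})$ by \eqref{eq:tame}, where $v$ is one of the at most $n^8$ level $j$ particles whose intervals come within $\lambda^j/4$ of $x'$. In either case, Lemma \ref{lem:unique} shows that $x'$ leaves at most $Cn^Ce^{P(n-j)}$ choices for $x$. So the number of points $x$ is at most
\[
Cn^C\sum_{j=1}^ne^{P(n-j)}\,\#\{(j,n^8)\text{-thin points}\}.
\]
By Proposition \ref{prop:thin}, this has expectation at most $Cn^Ce^{Pn}$. Markov's inequality and the Borel--Cantelli lemma now give $\overline{\dim}_B\,\partial F\leq D$ almost surely.
\end{proof}

\section{Proofs of the special cases}\label{sec:special}

\begin{proof}[Proof of Theorem \ref{thm:two-maps}]
The maps \eqref{eq:two-maps} satisfy \eqref{eq:standing} with $N=2$ and $\kappa=2\lambda-1$, and $\gamma=1/2$. Apply Theorem \ref{thm:main}.
\end{proof}

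\begin{proof}[Proof of Theorem \ref{thm:two-maps-topology}]
The dichotomy is part of Theorem \ref{thm:topology}. Put $\beta:=1/\lambda$. After scaling $I$ to $[0,1/(\beta-1)]$, the codings of $x$ become its expansions $x=\sum_{j\geq1}b_j\beta^{-j}$ with $b_j\in\{0,1\}$.

(i) The measure is positive by Theorem \ref{thm:two-maps}. For $k=2$, total disconnectedness is proved in \cite{BGS}. Let $k\geq3$, so that $\beta>1/g$ and hence $1+1/\beta>1/(\beta-1)$. The finite sums $x=\sum_{j\leq n}a_j\beta^{-j}$ with $a_j\in\{0,1\}$ are dense. By Theorem \ref{thm:topology}(i), it suffices to show that each has at most countably many expansions.

Let $(b_j)$ be an expansion of $x$. Put $a_j:=0$ for $j>n$, and $t_m:=\sum_{j\leq m}(a_j-b_j)\beta^{m-j}$. Then
\[
t_0=0,\qquad t_{m+1}-\beta t_m\in\{-1,0,1\},\qquad|t_m|\leq\frac1{\beta-1}<2.
\]
Let $e_i:=\beta^{-1}+\dots+\beta^{-(k-i)}$ for $0\leq i<k$, so that $e_0=1$ and $e_{k-1}=1/\beta$. For $i\leq k-2$ we have $\beta e_i=1+e_{i+1}>1/(\beta-1)$. So $t_m=\pm e_i$ forces $t_{m+1}=\pm e_{i+1}$, while $t_m=\pm e_{k-1}$ forces $t_{m+1}\in\{0,\pm e_0\}$, with matching signs. Thus every $t_m$ is $0$ or one of the numbers $\pm e_i$.

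For $m\geq n$ we have $t_m=\sum_{j>m}b_j\beta^{m-j}\geq0$, and once this is zero it stays zero. So from time $n$ on, the sequence $(t_m)$ runs through the cycle $e_0,\dots,e_{k-1}$ until it is absorbed at $0$, if that ever happens. There are only countably many such sequences, and each determines $(b_j)$.

(ii) We check the hypothesis of Theorem \ref{thm:topology}(ii). If $\beta<1/g$, then every interior point has a continuum of expansions \cite{EJK}, and each endpoint has exactly one. If $1/g<\beta<1.64541\ldots$, then no point has a finite number $m\geq2$ of expansions \cite{Sidorov}, and no point has a countably infinite number \cite{Baker}. These two cases cover all $\lambda\geq0.6078$ other than $g$.

Finally, let $1/g<\beta<\beta_{KL}$ be transcendental. The required dichotomy is due to Sidorov \cite{Sidorov}, and we recall the short argument. Suppose the expansions of $x$ form a countable set with at least two elements. Being compact, this set has two isolated points. A tail of each of them is the unique expansion of some number, and is therefore eventually periodic \cite{GS}. Equating the values of two different eventually periodic expansions shows that $\beta$ is algebraic, a contradiction.
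\end{proof}

\end{document}
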